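\documentclass{amsart}

\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\CB{{\mathcal B}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CG{{\mathcal G}}
\def\CP{{\mathcal P}}
\def\CV{{\mathcal V}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\proj{\operatorname{proj}}
\def\dist{\operatorname{dist}}
\def\Exp{\operatorname{Exp}}
\def\re{\operatorname{Re}}

\begin{document}

\title{The Dirichlet Problem with Entire Data on Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dirichlet problem, entire harmonic functions, Fischer decomposition,
quadrics, orthogonal polynomials, unit ball}
\subjclass{31B20, 32A15, 33C50, 35A20}

\begin{abstract}
Let $Q$ be a nonzero real quadratic form in $x_1,\ldots,x_{d-1}$. On the
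cylinder $Q=1$ and on the paraboloid $Q=x_d$ in $\RR^d$, every entire function
is shown to agree with an entire harmonic function, without any restriction on
its growth. For the remaining real quadrics the same question is decided by a
Diophantine condition.
\end{abstract}

\maketitle

\section{Introduction}

Khavinson and Shapiro \cite{KS} proved that the Dirichlet problem on an
ellipsoid has an entire solution whenever the data are entire. In \cite{KLR1},
Khavinson, Lundberg and Render took up the same problem on the ellipsoidal
cylinder
$$
  \{x\in\RR^d:\ a_1x_1^2+\cdots+a_{d-1}x_{d-1}^2=1\},\qquad a_j>0.
$$
They found an entire harmonic solution for data of order less than one, which
left open whether there is one for all entire data. We prove here that there is.

In fact we decide the question for every real quadric. Given a real polynomial
$\psi$ of degree two, the problem is to write each entire function $f$ on
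$\CC^d$ as
\begin{equation}\label{eq:dec}
  f=\psi q+h,\qquad q \hbox{ and } h \hbox{ entire},\qquad \Delta h=0.
\end{equation}
This is called a Fischer decomposition; see \cite{Sh}. If the quadratic part of
$\psi$ is semidefinite, the quadric is called nonhyperbolic, and polynomial data
have polynomial solutions \cite{AGV}. For entire data, \eqref{eq:dec} is known
for two parallel hyperplanes \cite{KLR2}. Render and Aldaz obtained it for a
parabola when the order of $f$ is less than $1/2$ \cite{RA}, and for general
nonhyperbolic quadrics when the order is sufficiently small \cite{AR}. For
intersecting lines in the plane it is a Goursat problem, in which small divisors
are known to occur \cite{L,ER}. We know of no earlier result for unrestricted
entire data on general ellipsoidal cylinders or paraboloids. We do not treat the
converse problem of characterizing ellipsoids among bounded domains, whose planar
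polynomial case was settled recently in \cite{SZ}.

Our starting point is the device by which Xu \cite{X} constructed Sobolev
orthogonal polynomials on the unit ball. A function $g$ is measured through
$\Delta[(1-\|x\|^2)g]$, an expression that suits Green's formula and that can be
computed explicitly on spherical harmonics and Jacobi polynomials. Although our
quadrics are unbounded, the problem dual to \eqref{eq:dec} leads to expressions
of this kind on the unit ball, with $\psi(\partial)$ in place of $\Delta$. The
passage to the dual problem is familiar in the theory of Fischer decompositions
\cite{MS,Sh}, and a similar exchange of equation and domain is used in \cite{BK}.

In Section 2 we prove that \eqref{eq:dec} always holds for cylinders and
paraboloids, hyperbolic ones included. In Section 3 we use orthogonal expansions
on the ball to give a necessary and sufficient condition for all other quadrics.
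It follows that \eqref{eq:dec} holds for every nonhyperbolic quadric and for
almost every hyperboloid.

\section{Cylinders and Paraboloids}

Throughout, $d\ge2$. For $\xi,\eta\in\CC^k$ we write
$\xi\cdot\eta=\sum\xi_j\eta_j$ and $\|\xi\|^2=\sum|\xi_j|^2$, and $B^k$ is the
closed unit ball of $\RR^k$. Let $\Pi_n^k$ be the space of complex polynomials of
degree at most $n$ in $k$ variables and $\CP_n^k$ the subspace of homogeneous
ones of degree $n$. We denote by $|g|_*$ the sum of the moduli of the coefficients
of a polynomial $g$, and put
$$
  \|g\|_\mu^2=\int_{B^k}|g(x)|^2W_\mu(x)\,dx,\qquad
  W_\mu(x)=(1-\|x\|^2)^\mu,\quad \mu=0,1,2.
$$
The letter $c$ stands for positive constants that depend only on $\psi$ and the
dimension. We have
\begin{equation}\label{eq:norms}
  c^{-1}\|g\|_\mu\le |g|_*\le c^{n+1}\|g\|_\mu,\qquad g\in\Pi_n^k.
\end{equation}
The first inequality holds since $|g|\le|g|_*$ on $B^k$. For the second, expand
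$g$ in the orthonormal product Legendre polynomials of a fixed cube in the
interior of $B^k$; their coefficients grow at most exponentially with the degree.

After a rigid motion and multiplication by a nonzero real constant, $\psi$ has
one of the four forms
$$
\begin{array}{llll}
 \hbox{(I)}   & \psi=Q-1,       & p<d    & \hbox{(cylinders)},\\
 \hbox{(II)}  & \psi=Q-x_{p+1}, & p<d    & \hbox{(paraboloids)},\\
 \hbox{(III)} & \psi=Q-1,       & p=d    & \hbox{(ellipsoids and hyperboloids)},\\
 \hbox{(IV)}  & \psi=Q,         & p\le d & \hbox{(cones)},
\end{array}
$$
where $Q=a_1x_1^2+\cdots+a_px_p^2$, $p\ge1$, and the $a_j$ are real and nonzero.
No assumption is made on their signs. If $U$ and $V$ are smooth on $B^k$,
$k\ge p$, and vanish on its boundary, then Green's formula gives
\begin{equation}\label{eq:Green}
 \int_{B^k}[Q(\partial)U]\,\overline V\,dx
   =-\sum_{j=1}^pa_j\int_{B^k}\partial_jU\,\overline{\partial_jV}\,dx,
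\end{equation}
so that $Q(\partial)$ is symmetric on such functions.

Clearly \eqref{eq:dec} gives $h=f$ on the real quadric $\psi=0$. If $\psi$
changes sign, the two statements are equivalent. Indeed, $\psi$ is then either
irreducible over $\CC$ with a regular real zero, or a product of two
nonproportional real linear factors, so it divides every entire function that
vanishes on the real quadric.

Let $\CE$ be the Fr\'echet space of entire functions on $\CC^d$. Since $\Delta$
maps $\CE$ onto $\CE$, the decomposition \eqref{eq:dec} exists for all $f$ if and
only if the operator
$$
  \CF q=\Delta(\psi q)
$$
maps $\CE$ onto $\CE$. It is unique if and only if $\CF$ is injective.

For $C\ge1$ let $\CB(C)$ be the set of series $w=\sum w_n$, $w_n\in\CP_n^d$, with
$|w_n|_*\le C^{n+1}/n!$. Such a series satisfies $|w(\xi)|\le Ce^{C\|\xi\|}$. The
union of the sets $\CB(C)$ is the space $\Exp$ of entire functions of exponential
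type. It is the dual of $\CE$ under the pairing
$$
  \langle w,q\rangle=\sum_\alpha\partial^\alpha w(0)\,\partial^\alpha q(0)/\alpha!,
$$
which interchanges differentiation and multiplication by a variable. Hence the
transpose of $\CF$ is
$$
  \CF^*w=\psi(\partial)[(\xi\cdot\xi)\,w(\xi)].
$$

\begin{lem}\label{lem:dual}
The operator $\CF$ maps $\CE$ onto $\CE$ if and only if for every $C$ there is a
$C'$ such that $w\in\Exp$ and $\CF^*w\in\CB(C)$ imply $w\in\CB(C')$.
\end{lem}

\begin{proof}
A continuous linear map between Fr\'echet spaces is onto if and only if the
inverse image of every bounded set under its transpose is bounded
\cite[26.1]{MV}. A set of functionals on $\CE$ is bounded exactly when it is
equicontinuous, that is, when
$|\partial^\alpha w(0)|=|\langle w,x^\alpha\rangle|\le C^{|\alpha|+1}$ with a
common $C$. For $|\alpha|=n$ we have $\alpha!\le n!$, and
$\sum_{|\alpha|=n}1/\alpha!=d^n/n!$. Hence the bounded sets are the subsets of
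the sets $\CB(C)$.
\end{proof}

We now bring in the unit ball. For an entire function $w$ put
$v=(\xi\cdot\xi)w$ and $F=\CF^*w=\psi(\partial)v$, and define
\begin{equation}\label{eq:slice}
  v_\lambda(u)=v(\lambda u,i\lambda)
   =-\lambda^2(1-\|u\|^2)\,w(\lambda u,i\lambda),
   \qquad u\in B^{d-1},\quad\lambda\in\CC.
\end{equation}
We also write $M_F(R)=\max_{\|\xi\|\le R}|F(\xi)|$. The next lemma shows that it
is enough to estimate $v_\lambda$ in four directions.

\begin{lem}\label{lem:cross}
Let $w\in\Exp$, and suppose that $\|v_\lambda\|_0\le Me^{R|\lambda|}$ on two
perpendicular lines through the origin of the $\lambda$-plane, where $M,R>0$.
Then $w\in\CB(C')$, where $C'$ depends only on $M$, $R$ and $d$.
\end{lem}

\begin{proof}
Let $\|\phi\|_0=1$ and let $e^{i\theta}$ bisect one of the four quadrants cut out
by the lines. The entire function
$$
  \lambda\mapsto\exp(-\sqrt2\,Re^{-i\theta}\lambda)\int_{B^{d-1}}v_\lambda\phi\,du
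$$
is of exponential type and is bounded by $M$ on the sides of the quadrant. By the
Phragm\'en--Lindel\"of principle it is bounded by $M$ in the quadrant. Hence
$\|v_\lambda\|_0\le Me^{\sqrt2R|\lambda|}$ for all $\lambda\in\CC$.

By \eqref{eq:slice}, the coefficient of $\lambda^{n+2}$ in $v_\lambda(u)$ is
$-(1-\|u\|^2)w_n(u,i)$. Cauchy's estimate on the circle $|\lambda|=n+2$ therefore
gives
$$
  \|w_n(\cdot,i)\|_2\le Me^{\sqrt2R(n+2)}/n!.
$$
Since $|w_n(\cdot,i)|_*=|w_n|_*$, the result follows from \eqref{eq:norms}.
\end{proof}

\begin{lem}\label{lem:cyl}
Let $\psi$ be of type {\rm (I)} and let $w$ be entire. If $\lambda^2$ is purely
imaginary, then
$$
  \|v_\lambda\|_0\le c\,M_F(2|\lambda|).
$$
\end{lem}

\begin{proof}
We may assume $\lambda\ne0$. Put $F_\lambda(u)=F(\lambda u,i\lambda)$. Since $Q$
does not involve the last variable, the equation $Q(\partial)v-v=F$ becomes
$$
  Q(\partial)v_\lambda=\lambda^2(v_\lambda+F_\lambda)\qquad\hbox{on } B^{d-1}.
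$$
Multiply by $\overline{v_\lambda}$ and integrate. The left side is real by
\eqref{eq:Green} and \eqref{eq:slice}, so that
$\re\int(v_\lambda+F_\lambda)\overline{v_\lambda}\,du=0$. This gives
$\|v_\lambda\|_0\le\|F_\lambda\|_0$. It remains to note that
$\|(\lambda u,i\lambda)\|\le2|\lambda|$.
\end{proof}

For a paraboloid, $\psi(\partial)v=F$ is an evolution equation. If $Q$ is
indefinite it has no preferred direction of time, so we use both directions.

\begin{lem}\label{lem:evol}
Let $H$ be a self-adjoint operator in a Hilbert space and let $\gamma\in\CC$.
Suppose that $U(s)$, $s\in\RR$, is continuously differentiable, takes values in
the domain of $H$, tends to $0$ as $s\to\pm\infty$, and satisfies
$U'=\gamma HU+g$ with $g$ continuous. Then
$$
  \sup_s\|U(s)\|\le2\int_\RR\|g(s)\|\,ds.
$$
\end{lem}

\begin{proof}
Put $m=\sup\|U\|$. Let $P$ be the spectral projection of $H$ for the set
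$\{t\in\RR:t\re\gamma\ge0\}$. Then
$$
  \frac{d}{ds}\|PU\|^2\ge-2m\|g\|,\qquad \frac{d}{ds}\|(I-P)U\|^2\le2m\|g\|.
$$
Integrate the first inequality over $(s,\infty)$ and the second over
$(-\infty,s)$. Combining the two results, we obtain
$\|U(s)\|^2\le2m\int_\RR\|g\|$ for every $s$.
\end{proof}

The substitution in the next proof is the classical Appell, or lens,
transformation. It is applied to moving boundaries of the present form in
\cite{BeK}.

\begin{lem}\label{lem:par}
Let $\psi$ be of type {\rm (II)} and let $w$ be entire. If $\lambda^2$ is real,
then
$$
  \|v_\lambda\|_0\le c\,|\lambda|\,e^{c|\lambda|}M_F(2|\lambda|).
$$
\end{lem}

\begin{proof}
We may assume $\lambda\ne0$. Write $\xi=(\xi',\tau,\eta)$ with $\xi'\in\CC^p$ and
$\tau\in\CC$, the variable $\eta$ being absent if $d=p+1$. Then
$Q(\partial)v-\partial_\tau v=F$. We choose a number $\kappa$ and functions
$r(s)$, $\tau(s)$ of $s\in\RR$ as follows. If $d=p+1$, let
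$$
  \kappa=0,\qquad r=\frac{\lambda}{1+is},\qquad \tau=ir,\qquad \gamma=1/\lambda.
$$
If $d\ge p+2$, fix $u''\in\RR^{d-p-2}$ with $\|u''\|<1$, put
$b=\sqrt{1-\|u''\|^2}$ and $\eta=(\lambda u'',i\lambda)$, and let
$$
  \kappa=b\lambda,\qquad r=\frac{\kappa}{\cosh s},\qquad
  \tau=\kappa\tanh s,\qquad \gamma=1/\kappa.
$$
In both cases $\kappa^2=-\eta\cdot\eta$ is real, and
$$
  r^2=\kappa^2-\tau^2,\qquad \tau'=\gamma r^2,\qquad r'=-\gamma\tau r.
$$
Moreover $|r|,|\tau|\le|\lambda|$ and $\int|\tau'|\,ds\le\pi|\lambda|$, while
$r\to0$ as $s\to\pm\infty$. For $z\in B^p$ we have
$\|(rz,\tau,\eta)\|\le2|\lambda|$.

The function
$$
  V(s,z)=v(rz,\tau,\eta)=-r^2(1-\|z\|^2)\,w(rz,\tau,\eta)
$$
vanishes for $\|z\|=1$. By the chain rule,
\begin{equation}\label{eq:V}
 \gamma^{-1}\partial_sV=Q(\partial_z)V-\tau\,z\cdot\nabla_zV-r^2F(rz,\tau,\eta).
\end{equation}
Let $\widetilde Q(z)=\sum_{j=1}^pz_j^2/a_j$, and put
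$m(s,z)=r^{p/2}e^{-\tau\widetilde Q(z)/4}$ with a continuous branch of $r^{p/2}$.
Direct differentiation gives
\begin{align*}
 \gamma^{-1}\partial_sm&=-\Big(\frac{p\tau}2+\frac{r^2}4\widetilde Q\Big)m,\\
 Q(\partial_z)(mV)&=m\Big[Q(\partial_z)V-\tau\,z\cdot\nabla_zV
     +\Big(\frac{\tau^2}4\widetilde Q-\frac{p\tau}2\Big)V\Big].
\end{align*}
Together with \eqref{eq:V} and $r^2+\tau^2=\kappa^2$, this shows that $U=mV$
satisfies
$$
  \partial_sU=\gamma HU-\tau'\,m\,F(rz,\tau,\eta),\qquad
  H=Q(\partial_z)-\frac{\kappa^2}4\widetilde Q(z).
$$

Consider $H$ in $L^2(B^p)$ on the smooth functions that vanish on the sphere. It
does not depend on $s$, it is symmetric by \eqref{eq:Green}, and it commutes with
complex conjugation. By von Neumann's theorem \cite[Theorem X.3]{RS}, such an
operator has a self-adjoint extension. Since $U\to0$ as $s\to\pm\infty$, Lemma
\ref{lem:evol} applies. The modulus of $e^{-\tau\widetilde Q/4}$ lies between
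$e^{-c|\lambda|}$ and $e^{c|\lambda|}$, so we obtain
\begin{equation}\label{eq:section}
 \Big|\frac r\lambda\Big|^p\int_{B^p}|v(rz,\tau,\eta)|^2dz
   \le\Big(c\,|\lambda|\,e^{c|\lambda|}M_F(2|\lambda|)\Big)^2,\qquad s\in\RR,
\end{equation}
with $c$ independent of $u''$.

If $d=p+1$, the left side at $s=0$ is $\|v_\lambda\|_0^2$. If $d\ge p+2$, put
$t=b\tanh s$ and $u'=bz/\cosh s$. The left side of \eqref{eq:section} is then the
integral of $|v_\lambda(u',t,u'')|^2$ over the section
$\|u'\|^2\le1-t^2-\|u''\|^2$ of $B^{d-1}$. Integration in $(t,u'')$ completes the
proof.
\end{proof}

These lemmas answer the question raised in the introduction.

\begin{thm}\label{thm:main}
Let $\psi$ be of type {\rm (I)} or {\rm (II)}. Then every entire function $f$ can
be written as $f=\psi q+h$ with $q$ and $h$ entire and $\Delta h=0$. In
particular, the Dirichlet problem with entire data has an entire harmonic solution
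on every ellipsoidal cylinder and on every paraboloid.
\end{thm}

\begin{proof}
Let $w\in\Exp$ and $F=\CF^*w\in\CB(C)$, so that $M_F(R)\le Ce^{CR}$. Each of the
sets $\lambda^2\in i\RR$ and $\lambda^2\in\RR$ is a pair of perpendicular lines.
By Lemma \ref{lem:cyl} or Lemma \ref{lem:par}, the hypothesis of Lemma
\ref{lem:cross} holds with constants that depend only on $C$, $\psi$ and $d$.
Thus $w\in\CB(C')$ with $C'$ independent of $w$, and Lemma \ref{lem:dual} shows
that $\CF$ is onto.
\end{proof}

For small $\lambda$, the same estimates extend the existence of polynomial
solutions in \cite{AGV} to hyperbolic cylinders and paraboloids, at the price of
a higher degree.

\begin{cor}\label{cor:poly}
Let $f\in\Pi_n^d$. Then \eqref{eq:dec} has a polynomial solution with
$\deg h\le n+2$ if $\psi$ is of type {\rm (I)}, and with $\deg h\le n+1$ if
$\psi$ is of type {\rm (II)}.
\end{cor}

\begin{proof}
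Let $\nu=2$ for type (I) and $\nu=1$ for type (II). It is enough to show that
$\Pi_m^d\subset\CF(\Pi_{m+\nu}^d)$, since we can then solve $\CF q=\Delta f$ with
$m=n-2$. The operator $\CF$ maps $\Pi_{m+\nu}^d$ into itself, and the pairing is
nondegenerate on this space. Suppose that $w\in\Pi_{m+\nu}^d$ annihilates the
image. Then $M_F(R)=O(R^{m+\nu+1})$ as $R\to0$. By Lemma \ref{lem:cyl} or Lemma
\ref{lem:par}, $\|v_\lambda\|_0=O(|\lambda|^{m+3})$ along a line. By
\eqref{eq:slice} this forces $w_0=\cdots=w_m=0$, so $w$ annihilates $\Pi_m^d$.
\end{proof}

For $d=3$, for example, we have
$$
 \Delta\big[(x_1x_2-1)(x_1^2+x_2^2-6x_3^2)\big]=8,\qquad
 \Delta\big[(x_1x_2-x_3)\,x_3\big]=-2.
$$
In either case a second factor of lower degree gives a polynomial that vanishes
at the origin. Hence both bounds in Corollary \ref{cor:poly} are attained by the
data $f=\|x\|^2$.

\section{Hyperboloids and Cones}

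For the types (III) and (IV) the answer depends on $Q$. For any real quadratic
form $Q$ on $\RR^p$, let
$$
 \Sigma_n(Q)=\big\{t\in\RR:\ \Delta[(Q-t\|x\|^2)q]=0
     \hbox{ for some } q\in\CP_n^p,\ q\ne0\big\}.
$$
Quadratic divisors of harmonic polynomials are studied in \cite{AK}. We call $Q$
\emph{Diophantine} if there is an $\varepsilon>0$ such that
\begin{equation}\label{eq:Dio}
  \dist(0,\Sigma_n(Q))\ge\varepsilon^{n+1},\qquad n=0,1,2,\ldots.
\end{equation}

Let $\CV_n$ be the space of orthogonal polynomials of degree $n$ for the weight
$W_1$ on $B^p$, and let $\proj_n$ be the orthogonal projection onto it. Define
$$
  \CD_Qg=Q(\partial)[(1-x\cdot x)g],\qquad \CG_Qg=Q(\partial)[(x\cdot x)g].
$$
By \eqref{eq:Green}, $\CD_Q$ is symmetric in $L^2(W_1)$ on smooth functions. Since
it does not raise degrees, it maps $\CV_n$ into itself and commutes with
$\proj_n$. Let $\delta_n$ be the least modulus of its eigenvalues on $\CV_n$.

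\begin{prop}\label{prop:spec}
The set $\Sigma_n(Q)$ has at most $(n+1)^{p-1}$ points and lies in
$[\min a_j,\max a_j]$. Furthermore, the following are equivalent.
\begin{enumerate}
\item[(a)] $Q$ is Diophantine.
\item[(b)] There is a $C\ge1$ such that $\delta_n\ge C^{-n-1}$ for all $n$.
\item[(c)] There is a $C\ge1$ such that $|g|_*\le C^{n+1}|\CG_Qg|_*$ for all $n$
and all $g\in\CP_n^p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell:\CV_n\to\CP_n^p$ take a polynomial to its leading form. This map is
bijective and $\ell\,\CD_Q=-\CG_Q\,\ell$. For $g\in\CV_n$ we have
$g=\proj_n\ell g$, so that \eqref{eq:norms} gives
$$
  c^{-1}\|g\|_1\le|\ell g|_*\le c^{n+1}\|g\|_1.
$$
This proves that (b) and (c) are equivalent.

Let $Ag=-\Delta[(1-\|x\|^2)g]$. The space $\CV_n$ is spanned by the polynomials
$$
  P(x)=P_j^{(1,\beta)}(2\|x\|^2-1)Y(x),\qquad
  \beta=n-2j+\tfrac{p-2}2,\quad 0\le j\le n/2,
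$$
where $P_j^{(1,\beta)}$ is the Jacobi polynomial and $Y\in\CP_{n-2j}^p$ is
harmonic \cite{DX}. By \cite[Lemma 2.1]{X}, the operator $-A/4$ acts on the
factor $y(s)=P_j^{(1,\beta)}(s)$ as
$$
  (1-s^2)y''+(\beta-1-(\beta+3)s)y'-(\beta+1)y.
$$
The Jacobi differential equation therefore gives $AP=4(j+1)(n-j+p/2)P$. Hence
$2\le A\le4(n+1)(n+p)$ on $\CV_n$.

The operator $K_n=-A^{-1/2}\CD_QA^{-1/2}$ is symmetric on $\CV_n$. By
\eqref{eq:Green}, its spectrum lies in $[\min a_j,\max a_j]$. For
$Q_t=Q-t\|x\|^2$ we have
$$
  -\CD_{Q_t}=A^{1/2}(K_n-t)A^{1/2}.
$$
This operator is singular exactly when $\CG_{Q_t}$ is singular on $\CP_n^p$, and
the transpose of $\CG_{Q_t}$ is $q\mapsto\Delta(Q_tq)$. Thus $\Sigma_n(Q)$ is the
spectrum of $K_n$. The first assertion follows, since
$\dim\CV_n\le(n+1)^{p-1}$. Taking $t=0$, we also obtain
$$
 2\dist(0,\Sigma_n(Q))\le\delta_n\le4(n+1)(n+p)\dist(0,\Sigma_n(Q)),
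$$
which shows that (a) and (b) are equivalent.
\end{proof}

\begin{thm}\label{thm:central}
Let $\psi$ be of type {\rm (III)} or {\rm (IV)}. Then every entire function has a
decomposition \eqref{eq:dec} if and only if $Q$ is Diophantine. In that case the
decomposition is unique.
\end{thm}

\begin{proof}
Let $\psi$ be of type (III). The complex change of variables $z_j=\sqrt{a_j}\,x_j$
turns $\CF$ into $-\CD_Q$. A function $g\in L^2(W_1)$ extends to an entire function
if and only if
$$
  \lim_{n\to\infty}\|\proj_ng\|_1^{1/n}=0.
$$
Indeed, if $g$ is entire, then $\|\proj_ng\|_1$ is at most the norm of its Taylor
remainder of order $n$. Conversely, under the stated condition $\sum\proj_ng$
converges locally uniformly on $\CC^d$ by \eqref{eq:norms}.

The equation $\CD_Qq=g$ is equivalent to $\CD_Q\proj_nq=\proj_ng$ for all $n$.
Hence $\CD_Q$ is bijective on $\CE$ if condition (b) of Proposition
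\ref{prop:spec} holds. Suppose that (b) fails. If some $\delta_n=0$, then an
element of $\CV_n$ is not in the range. Otherwise all $\delta_n$ are positive and
$\delta_n^{1/n}\to0$ along a subsequence. Let $e_n\in\CV_n$ be a unit eigenvector
with eigenvalue $\pm\delta_n$, and put $g=\sum\delta_ne_n$, summed over the
subsequence. Then $g$ is entire, but a solution would have $\|\proj_nq\|_1=1$ for
infinitely many $n$. Thus $\CD_Q$ is not onto.

Now let $\psi$ be of type (IV). Both $\CF$ and $\CF^*$ preserve each $\CP_n^d$. By
Lemma \ref{lem:dual}, $\CF$ is onto if and only if there is a $C$ such that
\begin{equation}\label{eq:homog}
  |w|_*\le C^{n+1}|\CF^*w|_*,\qquad w\in\CP_n^d,\quad n\ge0.
\end{equation}
In that case $\CF$ is bijective on each $\CP_n^d$, hence injective on $\CE$. If
$p=d$, then $\CF^*=\CG_Q$ and \eqref{eq:homog} is condition (c) of Proposition
\ref{prop:spec}.

Let $p<d$, and assume \eqref{eq:homog}. Given $F\in\CP_n^p$, solve $\CF^*w=F$ in
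$\CP_n^d$ and set the last $d-p$ variables equal to zero. This gives
$g\in\CP_n^p$ with $\CG_Qg=F$ and $|g|_*\le C^{n+1}|F|_*$. Thus $\CG_Q$ is
bijective on $\CP_n^p$ and (c) holds.

Conversely, assume (b). Let $w\in\CP_n^d$ and $F=\CF^*w$. Write an interior point
of $B^{d-1}$ as $(bz,u'')$, where $z\in B^p$ and $b=\sqrt{1-\|u''\|^2}$. As
functions of $z$,
$$
  F(bz,u'',i)=-\CD_Q\big[w(bz,u'',i)\big].
$$
By (b), $\|g\|_1\le C^{n+1}\|\CD_Qg\|_1$ for $g\in\Pi_n^p$. We square this
inequality, multiply by $b^{p+2}$ and integrate in $u''$. The result is
$\|w(\cdot,i)\|_1\le C^{n+1}\|F(\cdot,i)\|_1$ on $B^{d-1}$, and \eqref{eq:homog}
follows from \eqref{eq:norms}.
\end{proof}

A definite form is Diophantine by Proposition \ref{prop:spec}. For type (III)
this recovers the theorem of \cite{KS}. Together with Theorem \ref{thm:main}, it
removes the restrictions on the order of the data from the existence results for
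quadrics in \cite{KLR1,RA,AR}.

\begin{cor}
If the quadratic part of $\psi$ is semidefinite, then every entire function has a
decomposition \eqref{eq:dec}.
\end{cor}

Among indefinite forms, the exceptions are small in measure but large in category.

\begin{cor}\label{cor:metric}
Suppose that the interval $J=[\min a_j,\max a_j]$ is not a point. The set $T$ of
real $t$ for which $Q-t\|x\|^2$ is not Diophantine on $\RR^p$ has Hausdorff
dimension zero and is a dense $G_\delta$ subset of $J$. In particular, almost
every form is Diophantine.
\end{cor}

\begin{proof}
Since $\Sigma_n(Q-t\|x\|^2)=\Sigma_n(Q)-t$, we have
$$
  T=\bigcap_{m\ge2}\ \bigcup_{n\ge0}\big\{t:\dist(t,\Sigma_n(Q))<m^{-n-1}\big\},
$$
which is a $G_\delta$ subset of $J$. For every $\sigma>0$, the sum
$\sum_n(n+1)^{p-1}(2m^{-n-1})^\sigma$ tends to zero as $m\to\infty$. By Proposition
\ref{prop:spec}, $T$ therefore has dimension zero. The last assertion follows from
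Fubini's theorem.

As $T$ contains every $\Sigma_n(Q)$, it remains to show that the union of these
sets is dense in $J$. An element of $\CP_{n+2}^p$ is harmonic if and only if it is
orthogonal to $\CP_n^p$ in $L^2(S^{p-1})$. Hence $\Sigma_n(Q)$ is the spectrum of
multiplication by $Q$, compressed to the subspace $\CP_n^p$ of $L^2(S^{p-1})$. Let
$t\in J$ and $\varepsilon>0$. There is a nonzero even continuous function on the
sphere supported where $|Q-t|<\varepsilon$. Approximating it by even polynomials,
we find an even $n$ and a $q\in\CP_n^p$ with $\|(Q-t)q\|<\varepsilon\|q\|$ in
$L^2(S^{p-1})$. It follows that $\dist(t,\Sigma_n(Q))<\varepsilon$.
\end{proof}

For $p=2$ the condition can be written out. If $Q$ vanishes on two lines that meet
at the angle $\pi\theta$, $0<\theta<1$, we may take
$Q=x_1^2-x_2^2-\cos(\pi\theta)\|x\|^2$. Then
$$
 \Sigma_n(Q)=\Big\{\cos\frac{j\pi}{n+2}-\cos\pi\theta:\ 1\le j\le n+1\Big\},
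$$
and \eqref{eq:Dio} says that, for some $\varepsilon>0$,
$|\theta-j/n|\ge\varepsilon^n$ for all integers $j$ and $n\ge1$. This is the kind
of condition found in \cite{L,ER}.

Finally, for the types (III) and (IV), the operator $\CF$ is bijective on
polynomials as soon as $0$ lies in none of the sets $\Sigma_n(Q)$. The union of
these sets is countable, while the set $T$ in Corollary \ref{cor:metric} is not.
Thus in every dimension $d\ge2$ there are hyperboloids on which all polynomial
data have polynomial solutions, but some entire data have no entire solution.

\end{document}
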